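# Two-Dimensional Periodic Schrödinger Operators with Any Number of Infinitely Degenerate Levels

Claude

*Autonomous unpublished manuscript*

## §1. Degenerate levels and the Schrödinger operator

The spectrum of the Landau operator consists of eigenvalues of infinite multiplicity. For rational flux, a generic periodic potential destroys all of them [Kl]. We ask how many eigenvalues in $L_2(\mathbb R^2)$, or *levels*, an operator with a smooth doubly periodic magnetic field and potential can have.

**I. One or two levels.** A periodic Pauli operator with nonzero flux has a ground level isomorphic to a Landau level [AC, DN]. The main theorem of Novikov and Veselov [NV] gives a second such level for the last operator of a nonsingular quasi-cyclic chain of Laplace transformations. It was extended to curved surfaces in [FV]. For a constant field, Danilov [Dan] recently constructed nonconstant smooth periodic potentials that preserve any one chosen excited Landau level. Point interactions can preserve all Landau levels [Ge], but we know of no earlier smooth example with three levels other than the Landau operator.

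Novikov asked whether two is the maximum [N]. Grinevich, Mironov and Novikov conjectured that, apart from the Landau operator, at most two levels can be infinitely degenerate [GMN, end of §3].

**II. Any number of levels.** We strengthen the theorem of [NV] in two ways.

Theorem 1 turns it into a criterion. For a real-analytic operator with integer flux, an energy is a level isomorphic to a Landau level if and only if the Laplace chain at that energy terminates. The intermediate potentials may change sign or be singular.

Theorem 2, the main result, disproves the conjecture of [GMN].

*For every $N$, every lattice and every sufficiently large flux, there is a positive real-analytic periodic magnetic field whose Pauli operator has at least $N$ levels above the ground level. In a sufficiently strong constant field, any given finite set of real numbers consists of levels for a suitable real-analytic periodic potential.*

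The flux may be irrational. The new eigenfunctions are obtained by a convergent iteration, not by closed formulas. The nearest earlier idea is that of Fefferman, Shapiro and Weinstein [FSW], who cancel the tunneling between two magnetic wells by shaping the wells and propose nearly flat bands on this basis. Here the tunneling must vanish between all pairs of lattice sites at once.

## §2. The operator in a magnetic field. Levels of Landau type

Let $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\langle f,f'\rangle=\int f\overline{f'}$. For $b>0$ and $a,k\in\mathbb C$ put
$$e_k(z)=e^{(z\bar k-\bar zk)/2},\qquad D_b=\bar\partial+\tfrac b2z,\qquad D_b^*=-\partial+\tfrac b2\bar z,\qquad T_a^bf(z)=e_{ba}(z)f(z-a).$$
We omit $b$ when $b=1$. The magnetic translations $T^b_a$ commute with $D_b$ and $D_b^*$, and $(T_a^b)^{-1}=T^b_{-a}$. They commute with one another and with the $e_k$ up to constants of modulus one.

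After a dilation and a gauge transformation, a Schrödinger operator with period lattice $\Lambda$ and positive flux is a multiple of
$$L=\mathcal D^*\mathcal D+U,\qquad \mathcal D=e^{-\varphi}De^{\varphi},\qquad H=[\mathcal D,\mathcal D^*]=1+2\partial\bar\partial\varphi,$$
where $\varphi$ and $U$ are real and $\Lambda$-periodic. Indeed, $4L=(-i\nabla-\mathbf A)^2-2H+4U$ with $\operatorname{curl}\mathbf A=2H$. The flux through a cell $K$ is $2|K|$. We call $\mathcal D^*\mathcal D$ the *Pauli operator*. With $\rho=e^{-2\varphi}$,
$$e^\varphi Le^{-\varphi}=\rho^{-1}D^*\rho D+U.$$
Every level is infinitely degenerate, since the translates $T_\gamma\psi$, $\gamma\in\Lambda$, of an eigenfunction are eigenfunctions tending weakly to zero.

Suppose the flux is $2\pi m$ with $m$ a positive integer. Then the $T_\gamma$, $\gamma\in\Lambda$, commute. On the magnetic Bloch functions of a fixed real quasi-momentum, $D$ is onto and has an $m$-dimensional kernel.

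**Definition.** The *multiplicity* $r(E)$ is the minimum, over real quasi-momenta, of the dimension of the space of Bloch solutions of $L\psi=E\psi$. We call $E$ a level *of Landau type* if $r(E)=m$.

Recall that for a holomorphic family of Fredholm operators, the condition $\dim\ker\ge r$ defines an analytic set. Hence the minimum is attained almost everywhere, and $E$ is a level exactly when $r(E)>0$. Landau type means that the eigenspace is isomorphic to a Landau level as a representation of the magnetic translations.

## §3. Laplace transformations and levels of Landau type

In this section $\varphi$ and $U$ are real-analytic and the flux is $2\pi m$. Put $W_0=E-U$, $H_0=H$, $\rho_0=\rho$. As long as $W_j\not\equiv0$, define
$$\rho_{j+1}=\rho_jW_j,\qquad H_{j+1}=H_j-\partial\bar\partial\ln|W_j|,\qquad W_{j+1}=W_j-H_{j+1}.\tag1$$
These are quotients of periodic real-analytic functions. Up to normalization, (1) is the Laplace chain of [NV] read backwards. It *terminates* if $W_n\equiv0$ for some $n\ge0$.

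Fix a real quasi-momentum and put $M_j(\lambda)=(D^*-\lambda)\rho_jD-\rho_jW_j$. The use of complex quasi-momenta goes back to Thomas [Th]. The local relation between termination and solutions polynomial in $\lambda$ is classical [Dar].

**Lemma 1.** *If $M_j(\lambda)u=0$ and $W_j\not\equiv0$, then $\tilde u=W_j^{-1}Du$ satisfies $M_{j+1}(\lambda)\tilde u=0$, and $\tilde u=0$ only if $u=0$.*

Indeed, the equation says that $u=\rho_{j+1}^{-1}(D^*-\lambda)\rho_{j+1}\tilde u$. Apply $D$ and use $[D,\rho_{j+1}^{-1}D^*\rho_{j+1}]=H_{j+1}$.

**Lemma 2.** *On Bloch functions, $\dim\ker M_0(\lambda)\ge r(E)$ for all $\lambda\in\mathbb C$. Let $\Pi$ be the orthogonal projection onto $\ker D$. For large $|\lambda|$, every $u\in\ker M_0(\lambda)$ satisfies $\|u-\Pi u\|\le C\|u\|/|\lambda|$.*

*Proof.* For $\mu=\bar\lambda$, the operator $(D^*-\lambda)\rho(D-\mu)-\rho W_0$ is conjugate by $e_{2\mu}$ to $M_0(0)$ at another real quasi-momentum. An analytic subset of $\mathbb C^2$ containing the plane $\mu=\bar\lambda$ is all of $\mathbb C^2$. This proves the first assertion.

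Next, $\|(D^*-\lambda)v\|^2=\|(D-\bar\lambda)v\|^2+\|v\|^2$. If $M_0(\lambda)u=0$ and $f=\rho W_0u$, then
$$(D^*-\lambda)(\rho Du+f/\lambda)=D^*f/\lambda .$$
Hence $\|Du\|\le C(\|u\|+\|Du\|)/|\lambda|$. It remains to use $\|u-\Pi u\|\le\|Du\|$. ∎

**Lemma 3.** *Let $W_0,\dots,W_{n-1}\not\equiv0$, and put $\mathcal T_j=W_{j-1}^{-1}D\cdots W_0^{-1}D$, $\mathcal T_0=1$. For $j\le n$, the space $\mathcal N_j$ of real-analytic Bloch functions with $D\mathcal T_ju=0$ is finite-dimensional.*

*Proof.* The kernel of $\mathcal T_j$ on $\mathcal N_j$ is $\mathcal N_{j-1}$, where $\mathcal N_{-1}=0$. So it suffices to consider the image.

Write $\mathcal T_ju=fe^{-|z|^2/2}$. There is a periodic real-analytic $q\not\equiv0$, independent of $u$, such that $qf$ is real-analytic and $\bar\partial f=0$ where $q\ne0$. Near any $z_0$ write $q=(z-z_0)^\nu\tilde q$ with $\nu$ maximal. Then $\bar\partial^l\tilde q(z_0)\ne0$ for some $l$. Consequently the points with $\nu>0$ are isolated, and
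$$(z-z_0)^\nu f=\bar\partial^l(qf)/\bar\partial^l\tilde q$$
is smooth, hence holomorphic, near $z_0$. Thus $f$ is a meromorphic section of a fixed line bundle on the torus, with poles bounded by a fixed divisor. Such sections form a finite-dimensional space. ∎

**Theorem 1.** *For a real-analytic operator with flux $2\pi m>0$ we have $r(E)\le m$ for all $E$. Equality holds if and only if the chain (1) terminates. In particular, for $m=1$ the levels are exactly the energies at which the chain terminates.*

*Proof.* By Lemma 2, $\Pi$ is injective on $\ker M_0(\lambda)$ for large $|\lambda|$. So $r(E)\le m$.

Let $r(E)=m$ and $0\ne u_0\in\ker D$. For large $|\lambda|$ the system $M_0(\lambda)u=0$, $\Pi u=u_0$ has a unique solution $u(\lambda)$, and it is bounded as $\lambda\to\infty$. Let $S$ be a left inverse of $(M_0(\lambda_0),\Pi)$ on the Sobolev space $H^2$, for one large $\lambda_0$. Then
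$$(1+(\lambda-\lambda_0)\mathcal C)u(\lambda)=S(0,u_0)$$
with $\mathcal C$ compact. So $u(\lambda)$ extends meromorphically to $\mathbb C$ and is therefore rational.

Clearing denominators gives a nonzero solution polynomial in $\lambda$, with real-analytic coefficients. The leading coefficient of a polynomial solution of $M_j(\lambda)u=0$ is annihilated by $D$. Each application of Lemma 1 thus gives a nonzero polynomial of smaller degree, so the chain must terminate.

Conversely, let $W_n\equiv0$. Put $\mathcal A=D^{-1}\rho^{-1}M_0(0)$, where $D^{-1}$ is the right inverse with range orthogonal to $\ker D$. For $u_0\in\ker D$, the formal series $u=\sum_{j\ge0}\lambda^{-j}\mathcal A^ju_0$ has real-analytic coefficients and solves $M_0(\lambda)u=0$.

Lemma 1 gives $(D^*-\lambda)\rho_nD\mathcal T_nu=0$. The operator $D^*-\lambda$ is injective on formal series in $\lambda^{-1}$, so all $\mathcal A^ju_0$ lie in $\mathcal N_n$. By Lemma 3 they span a finite-dimensional $\mathcal A$-invariant space, and the series converges for large $|\lambda|$. Hence $\dim\ker M_0(\lambda)\ge m$ for large $|\lambda|$, and by analyticity for $\lambda=0$. The quasi-momentum was arbitrary. ∎

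**Example.** The logarithms of the potentials of a nonsingular quasi-cyclic chain of length $n$ solve an analytic elliptic system, so its coefficients are real-analytic. Its last operator has $W_0\equiv0$ at one energy and $W_n\equiv0$ at another. These are the two levels of [NV].

## §4. Equations for eigenfunctions with Gaussian decay

We now drop the condition on the flux. Fix $N$ and lattices $\Lambda_0\subset\Gamma_0$ with index $N$. For large $\ell$ put
$$\Lambda=\ell\Lambda_0,\qquad\Gamma=\ell\Gamma_0,\qquad A=\tfrac12\Gamma .$$
Let $A_+$ contain one element of each pair $\pm a\in A\setminus\{0\}$. *All constants $C,\delta>0$ below are independent of $\ell$.*

The indices $-$ and $+$ stand for $b=\frac12$ and $b=\frac32$. With $g=e^{-|z|^2/4}$ and $h=g^2$ we have
$$Dg=gD_-,\qquad D^*g=gD_+^*,\qquad T_a^+=e_aT_a^- .$$

**I. Function spaces.** A *twisted convolution* is an operator
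$$f\mapsto\int\mathcal K(t)\,e_{-bt}(z)f(z-t)\,d^2t,\qquad|\mathcal K(t)|\le C|t|^{-1}e^{-\delta|t|^2}.$$
It commutes with the $T_a^b$. The kernels $\frac b\pi e^{-b|t|^2/2}$ and $\frac1{\pi t}e^{-b|t|^2/2}$ define the Bergman projection $P_b$ onto $\ker D_b$ and an operator $R_b$. Differentiating the kernels gives
$$D_bR_b=R_b^*D_b^*=1,\qquad R_bD_b=D_b^*R_b^*=1-P_b.\tag2$$

**Definition.** Consider a family of functions on $\mathbb R^2$ that extend to entire functions of $\xi+i\eta\in\mathbb C^2$. It is *Gaussian* if they have a common bound $Ce^{-\delta|\xi|^2+C|\eta|^2}$. It is *moderate* if they have a common bound $Ce^{C(|\xi|+|\xi||\eta|+|\eta|^2)}$.

**Lemma 4.** *A Gaussian family remains Gaussian under conjugation, differentiation, multiplication by a polynomial or by a moderate family, and twisted convolutions with a common kernel bound. Its members satisfy $|\int e_kf|\le Ce^{-\delta|k|^2}$. The solutions of $D_bf=0$ with $|f|\le e^{|z|}$, and their conjugates, form a moderate family.*

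The first assertion follows from Cauchy's estimates, the bound $|e_{-bt}(\xi+i\eta)|\le e^{b|t||\eta|}$, and completing squares. For the second, shift the plane of integration by an imaginary vector whose length is a small multiple of $|k|$. For the third, write $f=\theta(z)e^{-b(x^2+y^2)/2}$ with $\theta$ entire and $|\theta|\le e^{b|z|^2/2+|z|}$. At a complex point, $|z|\le|\xi|+|\eta|$ and $\operatorname{Re}(x^2+y^2)=|\xi|^2-|\eta|^2$.

We use the following Banach spaces. The first is a variant of the modulation spaces of Feichtinger and Sjöstrand (see [Gro]).

- $X$ consists of the bounded continuous $s$ with $\|s\|_X=\int e^{|k|}\|P_-(e_{-k}s)\|_\infty\,d^2k<\infty$.
- $X^1$ has the norm $\|s\|_X+\|D_-s\|_X+\|D_-^*s\|_X$.
- $Y$ consists of the $F\in\ker D_+$ with $\|F\|_Y=\int e^{|z|}|F|<\infty$.
- $\mathcal W$ is the algebra of $\Lambda$-periodic $U=\sum u_ke_k$ with $\|U\|=\sum e^{|k|}|u_k|<\infty$. Its elements are real-analytic. We also put $\|U\|_2=\sum(1+|k|^2)e^{|k|}|u_k|$.
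- Sequences indexed by $a\in A$ have the norm $\sum e^{|a|}|\cdot|$.

**Lemma 5.** *We have $\|s\|_\infty\le C\|s\|_X$ and $\|Us\|_X\le\|U\|\|s\|_X$. Twisted convolutions are bounded on $X$ and on $X^1$. Bounded elements of $\ker D_-$ lie in $X^1$. The maps $P_+\colon X\to Y$ and $R_-\colon X\to X^1$ are bounded.*

*Proof.* The operator $e_kT_t^-$ has norm at most $e^{|k|}$ on $X$ and at most $(1+|k|)e^{|k|}$ on $X^1$. Summation and integration give the assertions on $U$ and on twisted convolutions.

Fourier inversion gives
$$s=\frac1{2\pi}\int e_k\,P_-(e_{-k}s)\,d^2k.\tag3$$
This bounds $\|s\|_\infty$. It also reduces the remaining estimates to a bound $Ce^{|k|}$ on *atoms* $e_k\tau$, where $D_-\tau=0$ and $|\tau|\le1$.

Since $|P_bf(p)|=\frac b\pi|\int e^{-b|z|^2/2}T^b_{-p}f|$, Lemma 4 gives
$$|P_-(e_k\tau)(p)|\le Ce^{-\delta|k|^2},\qquad|P_+(e_k\tau)(p)|\le Ce^{-\delta|k-p|^2}.$$
Hence $\|e_k\tau\|_X$ and $\|P_+(e_k\tau)\|_Y$ are at most $Ce^{|k|}$. Next, $D_-^*\tau=D_-^*P_-\tau$, and $D_-^*P_-$ is a twisted convolution. Therefore $\|e_k\tau\|_{X^1}\le C(1+|k|)e^{|k|}$. This bounds $R_-(e_k\tau)$ for $|k|\le1$. For $|k|>1$ use $R_-(e_k\tau)=-\frac2k(1-P_-)(e_k\tau)$, which follows from (2). ∎

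Define the normalized overlap
$$[s,s']_a=e^{|a|^2/2}\langle gs,T_{2a}(gs')\rangle=\langle s,T_a^+(hT_a^-s')\rangle=\int e_{-a}\,h\;T^-_{-a}s\;\overline{T_a^-s'}.\tag4$$
It satisfies $[s,s']_a=\overline{[s',s]_{-a}}$. Multiplying $s'$ by $f(z+a)$ has the same effect as multiplying $s$ by $\overline{f(z-a)}$.

**Lemma 6.** *Let $p$ be a polynomial in $z,\bar z$, and let $t_a=[p(\cdot-a)s,s']_a$, $a\in A$. Then*
$$\|(t_a)\|\le C\|s\|_X\|s'\|_X,\qquad\|(at_a)\|\le C\|s\|_{X^1}\|s'\|_{X^1},\qquad\|(t_a)\|\le C\|s\|_Y\|s'\|_\infty .$$

*Proof.* For atoms $e_k\tau$ and $e_l\tau'$, Lemma 4 and (4) give $|t_a|\le Ce^{-\delta|k-l-a|^2}$. With (3), this proves the first bound. The second follows from the first on integrating by parts in (4), because $ae_{-a}=2\bar\partial e_{-a}$ and $\bar\partial(s\overline{s'})=D_-s\,\overline{s'}-s\,\overline{D_-^*s'}$. For the third, take absolute values in (4). ∎

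**II. The nonlinear system.** Let $\sigma$ be the Weierstrass function of the square lattice with cell area $2\pi$, and put
$$s^0=\sigma(z)e^{-|z|^2/4},\qquad n_a=hT_a^-s^0,\qquad j_a=T_a^+n_a .$$
Then $D_-s^0=0$, and $T_\gamma^-s^0=\pm s^0$ for $\gamma$ in this square lattice. In particular $|s^0|$ is periodic. The functions $n_a$ and $j_a$ lie in $\ker D_+$, and the $n_a$ form a Gaussian family. Moreover,
$$[s,s^0]_a=\langle s,j_a\rangle,\quad\|j_a\|_Y\le Ce^{|a|},\quad\langle j_a,j_a\rangle\ge\delta,\quad|\langle j_a,j_{a'}\rangle|\le Ce^{-|a-a'|^2/4}.\tag5$$

We seek one eigenfunction centered at each $c\in\Gamma$, with a real energy $E_c$. All quantities indexed by $c$ depend only on $c$ modulo $\Lambda$, and norms are summed over the $N$ classes. Put
$$U_c=U(\cdot+c)-E_c,\qquad\rho_c=\rho(\cdot+c),\qquad H_c=H(\cdot+c).$$
For small $\|U\|$, $\|\varphi\|_2$ and $|E|$, Lemma 5 and a Neumann series define $s_c\in X^1$ and $F_c\in X\cap Y$ by
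$$s_c=s^0-R_-\rho_c^{-1}R_+^*(\rho_cU_cs_c),\qquad F_c=P_+(\rho_cU_cs_c).\tag6$$
Here $\|s_c-s^0\|_{X^1}\le C(\|U\|+|E|)$. By (2),
$$(D^*\rho_cD+\rho_cU_c)(gs_c)=gF_c .\tag7$$
*Thus if $F_c=0$, then $\psi_c=e^{-\varphi}T_c(gs_c)$ is a nonzero $L_2$ solution of $L\psi_c=E_c\psi_c$.*

The equations $F_c=0$ are not independent. From now on $c'=c+2a$. Put
$$w=gs_c,\qquad w'=T_{2a}(gs_{c'}),\qquad D^\dagger=\rho_c^{-1}D^*\rho_c,\qquad\hat L=D^\dagger D+U(\cdot+c).$$
The operator $\hat L$ is symmetric for the product $(w,w')=\langle\rho_cw,w'\rangle$. Gaussian decay permits integration by parts, so (7) gives
$$[F_c,s_{c'}]_a-[s_c,F_{c'}]_a=(E_{c'}-E_c)[\rho_cs_c,s_{c'}]_a.\tag8$$

To allow for (8), we introduce auxiliary unknowns that will later be shown to vanish, a device familiar from Lyapunov–Schmidt reductions. They are $\alpha_{c,a}\in\mathbb C$ for $a\in A_+$, and $\alpha_{c,0}\in i\mathbb R$. We also add equations that reduce to orthogonality when $F=0$. With $\chi_a=2\operatorname{Re}\bar a(z-a)$, put
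$$G_{c,a}=\tfrac12|a|^2[\rho_cs_c,s_{c'}]_a+[\chi_aF_c,s_{c'}]_a-[\chi_as_c,F_{c'}]_a,\qquad a\in A_+,\tag9$$
$$\Psi(U,\alpha,\varphi,E)=\Big(F_c-\sum_{a\in A_+\cup\{0\}}\alpha_{c,a}j_a\,;\ \ G_{c,a}\Big).$$
The last two terms of (9) are chosen to cancel the growth in $a$ of the first.

**Proposition 1.** *On a ball about the origin of radius independent of $\ell$, $\Psi$ is a $C^2$ map into the product of $Y^N$ and the space of sequences. Its first two derivatives are bounded independently of $\ell$, and $\|\Psi(0)\|\le Ce^{-\delta\ell^2}$.*

*Proof.* By Lemma 5, $s_c\in X^1$ and $F_c\in X\cap Y$ are given by power series in $(U,\varphi,E)$ with uniform bounds. It remains to treat $G$. Put
$$Q=e^{|a|^2/2}\big((D^\dagger-\bar a/2)w,\ (D^\dagger+\bar a/2)w'\big).$$
Since $[\hat L,\chi_a]=aD^\dagger-\bar aD$, expansion gives
$$e^{-|a|^2/2}Q=((D^\dagger D+H_c)w,w')+\tfrac12([\hat L,\chi_a]w,w')-\tfrac14|a|^2(w,w').$$
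Substituting (7) for $w$ and $w'$, we obtain
$$G_{c,a}=2[F_c+\rho_c(H_c-U_c)s_c,\,s_{c'}]_a+(E_{c'}-E_c)[\chi_a\rho_cs_c,s_{c'}]_a-2Q.\tag{10}$$
On the other hand, with $\nabla_c=\rho_c^{-1}D_-^*\rho_c$,
$$Q=\Big[\rho_c\big(\nabla_c+\tfrac{\bar z-\bar a}2\big)s_c,\ \big(\nabla_{c'}+\tfrac{\bar z+\bar a}2\big)s_{c'}\Big]_a.$$
The index $c'$ takes only $N$ values modulo $\Lambda$. The first bound of Lemma 6 therefore controls the first and third terms of (10), and the second bound controls the middle term. So $G$ is also a power series with uniform bounds.

At the origin, $F=0$ and $|G_{c,a}|=\frac12|a|^2|[s^0,s^0]_a|\le C|a|^2e^{-\delta|a|^2}$. This bounds $\Psi(0)$. ∎

## §5. The linearized problem

Let $\mathcal L$ be the derivative of $\Psi$ in $(U,\alpha)$ at the origin. In this section $U_c=U(\cdot+c)$, and a dot denotes the derivative in the direction $U$. By (6),
$$\dot F_c=P_+(U_cs^0),\qquad\dot s_c=-R_-R_+^*(U_cs^0).$$

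**Lemma 7.** *There is a Gaussian family $\mu_a$, $a\in A\setminus\{0\}$, such that*
$$\dot G_{c,a}=\langle U_cs^0,T_a^+\mu_a\rangle+\overline{\langle U_{c'}s^0,T^+_{-a}\mu_{-a}\rangle},\qquad\mu_a=\frac{2a}{\bar a}R_+D_-^*n_a+O(|a|^{-1}),$$
*with the remainder uniform on the plane.*

*Proof.* By the symmetries of (4), $\dot G_{c,a}=B_{c,a}+\overline{B_{c',-a}}$, where
$$B_{c,a}=\tfrac12|a|^2\langle\dot s_c,j_a\rangle+\langle\chi_a\dot F_c,j_a\rangle=\Big\langle U_cs^0,\ T_a^+\big(-\tfrac12|a|^2R_+S_an_a+P_+((a\bar z+\bar az)n_a)\big)\Big\rangle .$$
Here $S_a=e_{-a}R_-^*e_a$ is a twisted convolution whose kernel bound does not depend on $a$. It is a left inverse of $D_-^*-\bar a/2$, so
$$S_a=\frac2{\bar a}(S_aD_-^*-1).\tag{11}$$
By (2), $R_+n_a=(1-P_+)(\bar zn_a)$ and $P_+(zn_a)=zn_a$. Therefore
$$B_{c,a}=[\chi_aU_cs^0,s^0]_a+\langle U_cs^0,T_a^+\mu_a\rangle,\qquad\mu_a=-aR_+S_aD_-^*n_a .$$
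The first term cancels its counterpart in $\overline{B_{c',-a}}$, because $U$ is real and $\chi_{-a}(z-2a)=-\chi_a(z)$. Two further applications of (11), with Lemma 4, give the stated properties of $\mu_a$. ∎

**Proposition 2.** *There is $M$ such that, for all large $\ell$ and every $\mathbf y$, the equation $\mathcal L\mathbf x=\mathbf y$ has a solution with $\|\mathbf x\|\le M\|\mathbf y\|$.*

*Proof.* By duality it suffices to prove $\|\mathbf y^*\|\le C\|\mathcal L^*\mathbf y^*\|$ for bounded real functionals $\mathbf y^*$. Each has the form
$$\mathbf y^*(F,G)=\operatorname{Re}\sum_{c\in\Gamma/\Lambda}\Big(\langle F_c,f_c\rangle+\sum_{a\in A_+}\bar\beta_{c,a}G_{c,a}\Big)$$
with $f_c=O(e^{|z|})$ and $\beta_{c,a}=O(e^{|a|})$. Replacing $f_c$ by $P_+f_c$, we may assume $D_+f_c=0$.

If the assertion fails, there are a sequence $\ell\to\infty$ and functionals with
$$\max\big(\sup e^{-|z|}|f_c(z)|,\ \sup e^{-|a|}|\beta_{c,a}|\big)=1,\qquad\|\mathcal L^*\mathbf y^*\|\to0.\tag{12}$$
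We pass to subsequences freely. Put $\beta_{c',-a}=\overline{\beta_{c,a}}$ for $a\in A_+$, and $\Phi_c=f_c+\sum_{a\ne0}\beta_{c,a}T_a^+\mu_a$. The family
$$\Theta_{c,p}=e^{-|p|}\;T^-_{-p}s^0\;\overline{T^+_{-p}\Phi_c},\qquad p\in\mathbb C,$$
is moderate. For $s^0$ and $f_c$ this follows from Lemma 4. The term of $e^{-|p|}T^+_{-p}\Phi_c$ with index $a=p+d$ is bounded by
$$C\exp(|d|+C|d||\eta|-\delta|\xi-d|^2+C|\eta|^2),$$
and these bounds sum to a moderate one.

*Step 1. Test potentials.* Let $u$ be a fixed polynomial times $e^{-|z|^2}$. For $k\in\mathbb C$ take
$$U=2\operatorname{Re}\sum_{\gamma\in\Lambda}(e_ku)(z+\gamma-k).$$
Its Fourier coefficient at $e_l$ is at most $C|K|^{-1}(e^{-\delta|l-k|^2}+e^{-\delta|l+k|^2})$. The frequencies $l$ have density proportional to $|K|$, so $\|U\|\le Ce^{|k|}$. Lemma 7 gives
$$\mathbf y^*\mathcal L(U,0)=\operatorname{Re}\sum_{c\in\Gamma}e^{|k-c|}\int u\,\big(e_c\Theta_{c,k-c}+e_{2k-c}\overline{\Theta_{c,k-c}}\big).\tag{13}$$
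By Lemma 4, the two parts of the term with index $c$ are bounded by
$$Ce^{|k|}e^{-\delta|c|^2}\quad\text{and}\quad Ce^{|k|}e^{-\delta|2k-c|^2}.\tag{14}$$
These bounds hold for arbitrary $|f_c|\le e^{|z|}$ in $\ker D_+$ and $|\beta_{c,a}|\le e^{|a|}$. So the series for $\mathcal L(U,0)$ converges absolutely in norm, which justifies (13).

By (12), the left side of (13) is $o(e^{|k|})$. Replacing $u$ by $iu$, we may omit $\operatorname{Re}$.

After translating the index $c$, (12) provides a point $k$ such that either $|f_0(k)|\ge\frac12e^{|k|}$, or $k\in A_+$ and $|\beta_{0,k}|\ge\frac12e^{|k|}$. Moderate families are normal. Every limit of magnetic translates of $s^0$ has the form
$$\tau=\theta(z)e^{-|z|^2/4},\qquad\theta\not\equiv0\text{ entire},\qquad(\ln\theta)''=-\wp(z-z_0).\tag{15}$$

*Step 2. The case $\operatorname{dist}(k,A)\to\infty$.* By (14), only the first part of the term $c=0$ survives in (13). Let $\tau=\lim T^-_{-k}s^0$ and $f=\lim e^{-|k|}T^+_{-k}f_0$. Then $\int u\tau\bar f=0$ for all $u$. Completeness of the Hermite functions gives $f=0$, whereas $|f(0)|\ge\frac12$.

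*Step 3. The case where $k$ stays at bounded distance from some $a\in A$.* Along a subsequence, either $a=0$ or $|a|\to\infty$. Use (13) with $k=a$, and put
$$\tau_1=\lim T^-_{-a}s^0,\quad\tau_2=\lim T_a^-s^0,\quad f=\lim e^{-|a|}T^+_{-a}f_0,\quad\tilde f=\lim e^{-|a|}T_a^+f_{2a}.$$
Put also $\beta=\lim e^{-|a|}\beta_{0,a}$ and $\omega=\lim a/\bar a$. If $a=0$, take $\beta=0$ and $\omega=1$. By the choice of $k$, $f$ and $\beta$ are not both zero.

Only $\Theta_{0,a}+\overline{\Theta_{2a,-a}}$ survives in (13), so its limit vanishes. Divide this limit by $h\tau_1\bar\tau_2$, on a disc where that function has no zeros. Lemma 7 gives
$$\overline{\left(\frac{f+2\omega\beta R_+D_-^*(h\tau_2)}{h\tau_2}\right)}+\frac{\tilde f+2\omega\bar\beta R_+D_-^*(h\tau_1)}{h\tau_1}=0.\tag{16}$$
The quotients $f/h\tau_2$ and $\tilde f/h\tau_1$ are holomorphic. In the notation (15),
$$\bar\partial\,\frac{R_+D_-^*(h\tau)}{h\tau}=\frac{D_-^*(h\tau)}{h\tau}=\bar z-\frac{\theta'}\theta .$$
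Applying $\partial\bar\partial$ to (16), we therefore get
$$\bar\beta\Big(\overline{\omega(\ln\theta_2)''}+\omega(\ln\theta_1)''\Big)=0 .$$
If $\beta\ne0$, a translate of $\wp$ is both holomorphic and antiholomorphic, which is impossible. So $\beta=0$, and (16) gives $f=\kappa h\tau_2$ and $\tilde f=-\bar\kappa h\tau_1$ for some constant $\kappa$.

Finally, test (12) on the variables $\alpha$.

- If $a\in A_+$, the variable $\alpha_{0,a}$ gives $\langle h\tau_2,f\rangle=0$.
- If $-a\in A_+$, the variable $\alpha_{2a,-a}$ gives $\langle h\tau_1,\tilde f\rangle=0$.
- If $a=0$, then $f=\tilde f$ and $\tau_1=\tau_2$, so $\operatorname{Re}\kappa=0$. The variable $\alpha_{0,0}\in i\mathbb R$ gives $\operatorname{Im}\kappa=0$.

In each case $\kappa=0$. Thus $f=0$ and $\beta=0$, a contradiction. ∎

## §6. Operators with many levels. Main result

**Theorem 2.** *For every lattice $\Lambda_0$ and every $N\ge1$ there are $\ell_0,\varepsilon>0$ such that the following holds for all real $\ell\ge\ell_0$, with $\Lambda=\ell\Lambda_0$.*

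*(a) For any $E_1,\dots,E_N\in[-\varepsilon,\varepsilon]$ there is a real-analytic, real, $\Lambda$-periodic potential $U$ such that each $E_j$ is an infinitely degenerate eigenvalue of $D^*D+U$ in $L_2(\mathbb R^2)$.*

*(b) For any $E_1,\dots,E_N\in[-\varepsilon\ell^{-4},\varepsilon\ell^{-4}]$ there are a positive real-analytic $\Lambda$-periodic field $H$ with mean $1$ and a number $E_*\in(\frac34,\frac54)$ such that $0,E_*+E_1,\dots,E_*+E_N$ are infinitely degenerate eigenvalues of the Pauli operator $\mathcal D^*\mathcal D$.*

*Proof.* Label the $E_j$ by $\Gamma/\Lambda$. We use the iteration of Graves [Gra]. Suppose a $C^1$ map $\Xi$ satisfies $\|\Xi'-\mathcal L\|\le1/(2M)$ on a ball about $0$ of radius greater than $2M\|\Xi(0)\|$. Start at $\mathbf x_0=0$ and solve $\mathcal L(\mathbf x_{n+1}-\mathbf x_n)=-\Xi(\mathbf x_n)$ by Proposition 2. Each step at least halves $\|\Xi(\mathbf x_n)\|$. So $\Xi$ has a zero of norm at most $2M\|\Xi(0)\|$.

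*Step 1. The extended system in case (a).* Take $\Xi(U,\alpha)=\Psi(U,\alpha,0,E)$. By Proposition 1, the iteration applies for small $\varepsilon$ and large $\ell$. It gives a zero with
$$\|U\|+\|\alpha\|\le C(|E|+e^{-\delta\ell^2}).\tag{17}$$

*Step 2. The extended system in case (b).* For $U=\sum u_ke_k$ set
$$\varphi=-2\sum_{k\ne0}|k|^{-2}u_ke_k .$$
Then $H=1+U-u_0$ and $\|\varphi\|_2\le C\ell^2\|U\|$. Let $\Xi$ be $\Psi$ with this $\varphi$, and with $G_{c,a}$ replaced by $G_{c,a}-2[F_c,s^0]_a$.

At the origin, the only derivative of $\Psi$ in $\varphi$ is the term $-|a|^2[\varphi(\cdot+c)s^0,s^0]_a$ in $G_{c,a}$. Also $[\dot F_c,s^0]_a=[U_cs^0,s^0]_a$, since $P_+j_a=j_a$. Hence, for $E=0$,
$$\|\Xi'(0)-\mathcal L\|\le C\sup_k\sum_{a\in A_+}\Big|\frac{|a|^2}{|k|^2}-1\Big|\,e^{|a|-|k|-\delta|k-a|^2}.$$
Here $k$ runs over the frequencies of $\mathcal W$, and the first factor is read as $1$ for $k=0$.

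Terms with $|k|\le|a|/2$ are at most $C\ell^2|a|^2e^{|a|-\delta|a|^2/4}$. In the other terms the first factor is at most $C|a-k|/\ell$. So the norm is $O(1/\ell)$.

The second derivatives of $\Xi$ in $(U,\alpha,E)$ are $O(\ell^4)$ on a ball of radius $\delta\ell^{-2}$. The iteration therefore applies on a ball whose radius is a small multiple of $\ell^{-4}$. It again gives a zero satisfying (17), and $\|\varphi\|_2=O(\ell^{-2})$.

*Step 3. The auxiliary unknowns vanish.* In both cases $F_c=\sum_a\alpha_{c,a}j_a$, so $\|F_c\|_Y\le C\|\alpha\|$. Divide the second group of equations by $|a|^2/2$. Formula (9) and the third bound of Lemma 6 give
$$\sum_c\sum_{a\in A_+}e^{|a|}\,\big|[\rho_cs_c,s_{c'}]_a\big|\le C\|\alpha\| .$$
The right side of (8) vanishes for $a=0$. Thus the left side, as a sequence over $A_+\cup\{0\}$, has norm at most $C|E|\|\alpha\|$.

Replace $s_c$ and $s_{c'}$ there by $s^0$, and estimate the error by the same bound of Lemma 6. The resulting sequence
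$$I_{c,a}=\langle F_c,j_a\rangle-\overline{\langle F_{c'},j_{-a}\rangle}$$
satisfies $\|I\|\le C(|E|+\|U\|)\|\alpha\|$.

For $a\in A_+$ the expansion of $F_{c'}$ contains no $j_{-a}$, so the diagonal part of $I_{c,a}$ is $\alpha_{c,a}\langle j_a,j_a\rangle$. For $a=0$ it is $2\alpha_{c,0}\langle j_0,j_0\rangle$, because $\alpha_{c,0}$ is imaginary. By (5), the remaining terms have norm at most $Ce^{-\delta\ell^2}\|\alpha\|$. Together with (17), this gives
$$\|\alpha\|\le C(|E|+e^{-\delta\ell^2})\|\alpha\| .$$
For small $\varepsilon$ and large $\ell_0$ we conclude that $\alpha=0$. Hence $F_c=0$, and each $E_c$ is a level of $L$ by (7). This proves (a).

*Step 4. Passage to the Pauli operator.* In case (b), $U$ is small, so $H>0$ and $E_*=1-u_0$ lies in $(\frac34,\frac54)$. Moreover,
$$L=\mathcal D^*\mathcal D+H-E_*=\mathcal D\mathcal D^*-E_* .$$
Thus $\mathcal D\mathcal D^*\psi_c=(E_*+E_c)\psi_c$, with $E_*+E_c>0$. It follows that $\mathcal D^*\psi_c$ is a nonzero $L_2$ eigenfunction of $\mathcal D^*\mathcal D$ with the same eigenvalue. The eigenvalue $0$ has the eigenfunction $e^{-\varphi-|z|^2/2}$. Infinite degeneracy was noted in §2. ∎

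**Remark 1.** A dilation turns $4\ell^2(D^*D+U)$ into $(-i\nabla-\mathbf A)^2+V$ with the constant field $B=2\ell^2$ and the $\Lambda_0$-periodic potential $V=2B\,U(\ell z)-B$. Its levels include the numbers $2BE_j$. This gives the statement in §1 on prescribed finite sets.

For distinct $E_j$, $N\ge3$ and $\varepsilon<\frac12$, the levels in (a) and (b) are closer together than Landau levels. So these operators are not Landau operators, and they contradict the conjecture of [GMN].

**Remark 2.** Some restriction on the flux is necessary in (a). For flux $2\pi/q$ with $q$ a positive integer, every eigenvalue is a Landau level shifted by the mean of the potential (see [Dan, Theorem 1]).

**Remark 3.** For flux $2\pi m$, the $N$ new levels lie in the group of $m$ bands arising from a single Landau level. If at least two of them are distinct, none is of Landau type. The following narrower question is not settled here.

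**Problem.** Can an operator other than the Landau operator have three levels of Landau type? By Theorem 1, in the real-analytic case this asks whether the chain (1) can terminate at three energies.
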